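\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\OO}{\mathcal O}
\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathcal T}
\newcommand{\z}{\mathbf z}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\coker}{coker}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\theoremstyle{remark}
\newtheorem*{rema}{Remark}

\begin{document}
\title{On the Stiefel--Whitney classes of the space of real stable maps in every genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The space of real stable maps to a smooth real projective variety carries a virtual tangent bundle. We give a closed formula for all its Stiefel--Whitney classes, for every target, genus and set of marked points. When the target has odd dimension, the $i$-th class is expressed by boundary strata and by integrals over configurations of at most $2i$ points of the source curve. In even dimension one Hodge factor appears. When $i$ is a power of two, the number $2i$ cannot in general be lowered, and the Hodge factor cannot be absorbed in such integrals. The main step is a Riemann--Roch theorem without denominators for families of nodal curves.
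\end{abstract}

\tableofcontents

\section{Introduction}

This article concerns the topology of spaces of real curves in a real projective variety. Welschinger \cite{W} counts with signs the real rational curves of degree $d$ through $2d$ real points of $\PP^3$. His invariant is the degree of an evaluation map whose source need not be orientable. Puignau \cite{P} located the obstruction exactly: for $d\ge3$,
\begin{equation}\label{puignau}
w_1\big(\R\overline{\M}_{0,2d}(\PP^3,d)\big)=\sum_{0<\ell<2d}\ell\,[\R\mathcal K_\ell],
\end{equation}
where $\mathcal K_\ell$ is the union of the boundary divisors along which a component of some degree $d'$ carries $2d'+\ell$ marked points.

The first Stiefel--Whitney class has also been studied for pointed rational curves \cite{Ce}, for convex surfaces \cite{P2}, and for more general sources and targets by Solomon \cite{S}, Georgieva \cite{G}, Cr\'etois \cite{Cr} and Georgieva--Zinger \cite{GZ}. The last authors show that, for a real-orientable target of complex dimension $n$ and without real marked points, it is $n+1$ times the class of the Hodge bundle in every genus. Its algebraic counterpart in genus zero is computed in \cite{Pa,JS}. All this takes place in degree one. In higher degree, the Grothendieck--Riemann--Roch computation of Mumford \cite{M} has even denominators, so it cannot be reduced modulo two. Okonek and Teleman \cite{OT} observed that even a real determinant line bundle is not computed by a formula of that type. Here we extend \eqref{puignau} to all degrees, all genera and all targets.

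Let $X$ be a smooth projective variety of dimension $n\ge1$ over $\R$. Let $\M$ be the real stack of stable maps to $X$ of genus $g$ and fixed class, with $k$ marked points, each of which is prescribed to be real or to belong to a conjugate pair. Write $\pi:C\to\M$ for the universal curve, $f:C\to X$ for the universal map, $\z$ for the divisor of marked points, $\omega$ for the relative dualizing sheaf and $\E=\pi_*\omega$ for the Hodge bundle. With $\pi_!=R^0\pi_*-R^1\pi_*$, extended to complexes, the virtual tangent bundle is
\[
T=\pi_!f^*T_X-\pi_!R\mathcal Hom(\Omega_\pi(\z),\OO).
\]
It is the usual tangent bundle where the maps are unobstructed and have no automorphisms. We take the cohomology of the real locus $\R\M$ as a stack, with coefficients in $\Z/2$. For a bundle $V$ defined over $\R$, the Stiefel--Whitney class of its real part is written $w(V)$.

The formula has two ingredients. The first comes from the boundary. Let $\xi_j$ be the forgetful map from the space of curves with a chosen unordered set of $j$ nodes. Let $P_j$ be the bundle, of rank $j$, of functions on this set. Put
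\[
\Delta=\sum_{j\ge0}\xi_{j*}\big(w(P_j)^{-1}\big).
\]
Its terms of degree at most two are $1$, the class of the real boundary, and the class of the locus of curves with two nodes.

The second is attached to two bundles $E,F$ of the same rank $r$ on $C$. Let $e=\deg E-\deg F$ be the difference of their degrees on a fibre. In the relative Quot scheme of quotients $E\to\mathcal Q$ of length $m$, let $Q_m$ be the closure of the locus of quotients supported at $m$ distinct smooth points, and let $q_m$ be its projection to the base. For $r=1$ and smooth curves, this is the $m$-th symmetric power. On $Q_m$ we have the bundles $V_m=H^0(\mathcal Q)$ and $H_m=\Hom(F,\mathcal Q)$, of ranks $m$ and $rm$. Put $I(E,F)=\sum_{i\ge0}I_i(E,F)$, where
\[
I_i(E,F)=\sum_{m=i}^{2i}\binom{2i-e}{2i-m}\,q_{m*}\big(w_{rm}(H_m)\,w_i(V_m)\big).
\]
The upper entry of the binomial coefficient may be negative. Since $\M$ can be singular, both constructions are made over the smooth stack of curves with bundles and then pulled back (Section \ref{reduction}). Our main result is the following.

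\begin{theo}\label{main}
Let $F=\omega^{-1}(-\z)\oplus\OO^{\oplus\lfloor(n-1)/2\rfloor}\oplus\omega^{\oplus\lfloor n/2\rfloor}$. In $H^*(\R\M;\Z/2)$,
\[
w(T)=\begin{cases}
\Delta\cdot I(f^*T_X,F)&\text{if $n$ is odd,}\\
\Delta\cdot I(f^*T_X,F)\cdot w(\E)&\text{if $n$ is even.}
\end{cases}
\]
\end{theo}

For odd $n$, the integer $e$ is the virtual dimension of $\M$, and no cohomology group of the source curve remains in the formula. Behind it lies an identity with integer coefficients.

\begin{theo}\label{rr}
Let $\pi:C\to B$ be a projective family of nodal curves over a smooth connected quasi-projective variety, over a field of characteristic zero. Let $E,F$ be bundles of rank $r\ge1$ on $C$. With the notation above, in the integral Chow group $A^i(B)$,
\[
c_i(\pi_!E-\pi_!F)=\sum_{m=i}^{2i}\binom{2i-e}{2i-m}\,q_{m*}\big(c_{rm}(H_m)\,c_i(V_m)\big).
\]
\end{theo}

One might hope for a formula using the boundary alone, as in \eqref{puignau}, or the boundary and the universal curve, as in \cite{M}. There is none. Let $\M^\circ\subset\M$ be the locus of smooth sources. Call \emph{$m$-point integral} any class obtained by integrating along the fibres of $\R Y\to\R\M^\circ$, where $Y\to\M^\circ$ is smooth, proper and representable, and factors through the $l$-th symmetric power of $C$ for some $1\le l\le m$. The integrand is arbitrary. In particular, integrals over any number of ordered real points are $1$-point integrals.

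\begin{theo}\label{sharp}
On $\R\M^\circ$, the class $w_i(T)$ is a polynomial in $2i$-point integrals if $n$ is odd, and in $4i$-point integrals if $n$ is even. Both bounds are optimal when $i$ is a power of two. More precisely, for such $i$, for $k=0$ and for a suitable genus and class:
\begin{enumerate}
\item if $X$ is a quadric threefold with a real line, $w_i(T)$ is not a polynomial in $(2i-1)$-point integrals;
\item if $X=\PP^2$, $w_i(T)$ is not a polynomial in $(4i-1)$-point integrals;
\item if $X=\PP^3$, $w_{4i}(T)$ is not a polynomial in $(2i-1)$-point integrals.
\end{enumerate}
\end{theo}

The bound $4i$ comes from a closed formula for $w_i(\E)$ (Proposition \ref{hodge}). We prove that formula for smooth curves only and do not determine its boundary correction. This is why $w(\E)$ is left as it stands in Theorem \ref{main}.

The proof begins by passing to a smooth base (Section \ref{reduction}). We then show that, for a generic family of finite schemes, the $i$-th Chern class is carried by cycles which involve at most $2i$ points each (Section \ref{finite}). The closest antecedents of this step are the description by Fuks \cite{Fk} of the Stiefel--Whitney classes of braid groups, and the formulas of Fulton and MacPherson \cite{FM} for unramified coverings. Applied to the cokernel of a generic map $F\to E$, it gives Theorem \ref{rr} when $F$ is very negative, and the general case follows by polynomiality (Section \ref{riemann}). The factor $\Delta$ comes from MacPherson's graph construction (Section \ref{boundary}). We conclude, and recover \eqref{puignau}, in Section \ref{conclusion}.

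\section{Proof}

\subsection{Reduction to a smooth base}\label{reduction}

Let $\mathfrak M$ be the stack of marked nodal curves of genus $g$, stable or not. Let $\mathfrak B$ be the stack of such curves equipped with an ample line bundle and with vector bundles of prescribed ranks. Bundles on a curve are unobstructed, so $\mathfrak B\to\mathfrak M$ is smooth. The polarization $\omega(\z)\otimes f^*\OO_X(3)$ and the bundles pulled back from $X$ define a morphism from $\M$ to a quasi-compact open part of $\mathf B$.

The theory of Hilbert and Quot schemes presents this part as the quotient of a smooth quasi-projective scheme by a linearized action of a product $G$ of general linear groups. By Hilbert's Theorem 90, its real locus is the quotient of the real points by $G(\R)$. As in \cite{EG}, we may replace it by a smooth quasi-projective variety $B$, which is open in a vector bundle over it and has a complement of large codimension. In a given range of degrees, this does not change the cohomology of the real locus. The class $T$ makes sense on $B$, and it is enough to prove Theorem \ref{main} there. Since $B\to\mathfrak M$ is smooth, the singular curves form a normal crossings divisor $D\subset B$, whose branches correspond to the nodes.

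We use the cycle class of Borel and Haefliger \cite{BH}. The real locus of a real variety $Y$ of pure dimension has a fundamental class modulo two, even if $Y$ is singular. The resulting map on Chow groups commutes with proper push-forward and takes $c_j$ to $w_j$. For a proper map $q:Y\to B$, we define $q_*\alpha$ as the Poincar\'e dual of $q_*(\alpha\cap[\R Y])$. This gives the meaning of $\xi_{j*}$ and $q_{m*}$; where $q$ is smooth, it is integration along the fibres. Thus an identity between Chern classes in the integral Chow groups of $B$ implies the same identity between Stiefel--Whitney classes.

\subsection{Chern classes of a family of finite schemes}\label{finite}

We work in characteristic zero and fix $i\ge1$. Let $U$ be a smooth variety and $p:Z\to U$ a finite flat morphism of degree $e\ge2i$. Let $\T$ be a coherent sheaf with support all of $Z$, such that $V=p_*\T$ is locally free of rank $e$.

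\begin{defi}
For a geometric point $u$ of $U$, let $|Z_u|$ be the number of points of the fibre. The \emph{defect} $\df(u)$ is $e-|Z_u|$ if $\T_u$ is invertible on $Z_u$, and $e-|Z_u|+1$ otherwise.
\end{defi}

The defect vanishes exactly on the open set $U^\circ$ over which $p$ is \'etale. Over $U^\circ$, the scheme of length $m$ quotients of $\T$ is the \'etale covering formed by the subsets of cardinality $m$ of the fibres.

\begin{prop}\label{interpolation}
Suppose that the locus $\{\df\ge j\}$ has codimension at least $j$ for $1\le j\le i+1$. For $i\le m\le2i$, let $\rho_m:Y_m\to U$ be a closed subscheme of the scheme of length $m$ quotients of $\T$, of pure dimension $\dim U$, and equal to the whole scheme over $U^\circ$. Let $V_m$ be its tautological bundle. Then
\[
c_i(V)=\sum_{m=i}^{2i}\binom{2i-e}{2i-m}\rho_{m*}c_i(V_m)\qquad\text{in }A^i(U).
\]
\end{prop}

\begin{proof}
By homotopy invariance we may pull everything back to the total space $U'$ of the bundle $p_*\OO_Z\oplus V$. A point of $U'$ is a triple $(u,x,v)$, where $x$ is a function on $Z_u$ and $v$ is a section of $\T_u$. For a quotient $\mathcal Q$ of $\T_u$, call \emph{corank} of $\mathcal Q$ the codimension in $H^0(\mathcal Q)$ of the span of $v,xv,x^2v,\dots$.

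If $\mathcal Q$ has length $m$, its corank is at least $i$ exactly when the sections
\begin{equation}\label{sections}
v,\ xv,\ \dots,\ x^{m-i}v
\end{equation}
are dependent. By \cite[Theorem 14.4]{F}, the class $c_i(V_m)$ comes from a class on their degeneracy scheme. That class commutes with flat pull-back. It is the cycle of the degeneracy scheme wherever this scheme has codimension $i$ in a smooth variety. The same applies to $V$, with $m=e$.

Let $\Sigma\subset U'$ be the closed set where $\T_u$ has corank at least $i$. Passing to a quotient cannot increase the corank. Hence $c_i(V)$ and all the classes $\rho_{m*}c_i(V_m)$ come from classes on the single set $\Sigma$.

To a triple $(u,x,v)$ we attach its \emph{pattern}. It consists of the set $S_0$ of points of $Z_u$ at which $v$ vanishes in the fibre of $\T_u$, together with the partition of the other points into level sets of $x$. Let $b$ be the number of these level sets. The corank of $\T_u$ is at most $e-b$, with equality if $Z_u$ is reduced. Let $\Lambda$ be the space of pairs $(x,v)$ such that $v$ vanishes on $S_0$ and $x$ takes a single value on each part of the partition. It is a linear space of codimension at least $|Z_u|-b$.

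\begin{lemm}\label{generic}
Let $\Gamma$ be a component of $\Sigma$ of codimension at most $i$, with geometric generic point $(u,x,v)$. Then $\codim\Gamma=e-b=i$, the pair $(x,v)$ is generic in $\Lambda$, and $u\in U^\circ$.
\end{lemm}

\begin{proof}
By hypothesis $\df(u)\le i$, and the image of $\Gamma$ in $U$ has codimension at least $\df(u)$. Therefore
\[
i\ \ge\ \codim\Gamma\ \ge\ \df(u)+|Z_u|-b\ \ge\ e-b\ \ge\ i.
\]
Equality holds throughout. So $(x,v)$ is generic in $\Lambda$, and $\T_u$ is invertible.

Suppose that $Z_u$ is not reduced at a point $z$. If $z\in S_0$, the germ of the generic $v$ at $z$ is nonzero, and $x(z)$ differs from the $b$ other values. If $z\notin S_0$, then $v$ generates $\T_u$ at $z$, and the germ of $(x-x(z))v$ is nonzero. In both cases, a nonzero polynomial in $x$ which kills $v$ has degree at least $b+1$. The corank is then at most $i-1$, a contradiction.
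\end{proof}

Our classes are therefore combinations of the components $\Gamma$ of codimension $i$, and the coefficients can be computed \'etale locally at the generic point of $\Gamma$. There $Z$ is a disjoint union of $e$ sections. Call a point of $Z_u$ \emph{special} if it lies in $S_0$ or in one of the level sets $S_1,\dots,S_h$ having at least two elements. We have
\[
|S_0|+\sum_{\alpha=1}^h(|S_\alpha|-1)=e-b=i,
\]
so the number $s$ of special points satisfies $i\le s\le2i$.

A subset $K$ of $Z_u$ has corank at least $i$ if and only if it contains all the special points. We claim that the degeneracy scheme of \eqref{sections} is the same for all such $K$. Indeed, let $|K|=m$ and let $z\in K$ be a point which is not special. Replace \eqref{sections} by the equivalent system
\[
v,\qquad (x-x(z))\,x^lv\quad(0\le l<m-i).
\]
The first section is nonzero at $z$, and the others vanish there. Moreover $x-x(z)$ is invertible on $K\setminus\{z\}$. So the ideals of maximal minors for $K$ and for $K\setminus\{z\}$ agree, which proves the claim.

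Let $\mu_\Gamma$ be the multiplicity of this scheme along $\Gamma$. The coefficient of $[\Gamma]$ is $\mu_\Gamma$ in $c_i(V)$. In $\rho_{m*}c_i(V_m)$ it is $\binom{e-s}{m-s}\mu_\Gamma$, understood as zero for $m<s$. Since $s\le2i$, Vandermonde's identity gives
\[
\sum_{m=s}^{2i}\binom{2i-e}{2i-m}\binom{e-s}{m-s}=\binom{2i-s}{2i-s}=1.\qedhere
\]
\end{proof}

\subsection{Riemann--Roch without denominators}\label{riemann}

We now prove Theorem \ref{rr}. The case $i=0$ is trivial, so let $i\ge1$.

\subsubsection{Twisting}\label{twist}

Let $L$ be very ample on the quasi-projective scheme $C$, and replace $F$ by $F_t=F\otimes L^{-t}$ with $t\in\Z$. The Koszul complex of a system of generating sections shows that $1-[L^{-1}]$ is nilpotent in $K^0(C)$. Hence $[F_t]$ is a finite sum $\sum_j\binom tj\eta_j$ with $\eta_j$ independent of $t$. The same is then true of $\pi_!F_t$ and $\Hom(F_t,\mathcal Q)$.

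For an integer $a$ and a class $\eta$, we have $c(a\eta)=\sum_l\binom al(c(\eta)-1)^l$. Also $e$ is an affine function of $t$. It follows that the difference of the two sides of Theorem \ref{rr} is a function $\Z\to A^i(B)$ which is killed by a power of the finite difference operator. If such a function vanishes for large $t$, it vanishes everywhere, whatever the torsion of $A^i(B)$.

We may thus take $t$ large. By Serre vanishing, $H=\pi_*\mathcal Hom(F,E)$ is then a vector bundle which commutes with base change. It surjects onto the sections of $\mathcal Hom(F,E)$ over any subscheme of a fibre whose length is below a bound fixed in advance. The bounds needed below depend only on $i$ and $r$.

\subsubsection{Generic maps}

\begin{lemm}\label{jets}
Let $z$ be a point of a nodal curve and let $l\ge1$. Among the $l$-jets of $r\times r$ matrices $\phi$ at $z$, those whose cokernel has length at least $l$ have codimension at least $l$ if $z$ is smooth, and at least $l-1$ if $z$ is a node. Both bounds increase by one if we also require $\dim\ker\phi(z)\ge2$.
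\end{lemm}

\begin{proof}
The length, which may be infinite, is the sum of the orders of $\det\phi$ on the branches \cite[A.2, A.3]{F}. The condition $\dim\ker\phi(z)=c\ge1$ has codimension $c^2$. On a branch with parameter $y$, the Schur complement of an invertible block of size $r-c$ has the form $y\psi$, where $\psi$ is an arbitrary $c\times c$ matrix of power series. The order of $\det\phi$ on the branch is $c$ plus that of $\det\psi$.

At a smooth point, induction on $l$ gives codimension at least $c^2+l-c$. At a node, the matrices $\psi$ of the two branches are independent. So the smooth case gives codimension at least $c^2+l-2c=l-1+(c-1)^2$.
\end{proof}

Let $U$ be the open set of the total space of $H$ formed by the maps $\phi:F\to E$ which are injective as maps of sheaves on the fibre. By Lemma \ref{jets} with $l=i+2$, its complement has codimension greater than $i$, so $A^i(B)\to A^i(U)$ is an isomorphism. Over $U$, put $Z=\{\det\phi=0\}$ and $\T=\coker\phi$. They are finite and flat of degree $e$, with the same support, and the class of $V$ is $\pi_!E-\pi_!F$.

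Let us check the hypothesis of Proposition \ref{interpolation}. Suppose that $\df(\phi)\ge j$, where $1\le j\le i+1$. Then there are at most $j$ distinct points $z_\alpha$, and integers $l_\alpha\ge1$, such that $\coker\phi$ has length at least $l_\alpha$ at $z_\alpha$ and
\[
\sum_\alpha(l_\alpha-1)=j,\qquad\text{or else}\qquad
\sum_\alpha(l_\alpha-1)=j-1\ \text{ and }\ \dim\ker\phi(z_1)\ge2.
\]
The jets at the $z_\alpha$ are independent. A smooth point moves in one parameter, while a fibre has finitely many nodes. So Lemma \ref{jets} gives codimension at least $j$ in each fibre of $H\to B$.

Finally, for $m\le2i$, the map $q_m^*H\to H_m$ is surjective. Its kernel is a subbundle of $Q_m\times_BH$. Let $Y_m$ be the part of this subbundle lying over $U$. It has pure dimension $\dim U$, and its class in $Q_m\times_BU$ is $c_{rm}(H_m)$. It is a closed subscheme of the scheme of length $m$ quotients of $\T$. Over $U^\circ$ it is the whole scheme, because a reduced Cartier divisor avoids the nodes. By flat base change, $\rho_{m*}c_i(V_m)$ is the pull-back to $U$ of $q_{m*}(c_{rm}(H_m)c_i(V_m))$. Proposition \ref{interpolation} now gives Theorem \ref{rr}.\qed

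\subsubsection{The Hodge bundle of a smooth family}

Suppose here that $C\to B$ is smooth of genus $g$ and defined over $\R$. Let $\varpi:S\to B$ be its symmetric square, a family of smooth surfaces. The direct image of $\OO$ under $C\times_BC\to S$ is $\OO\oplus M^{-1}$, where $M^2$ is the line bundle of the diagonal $C\subset S$. Let $\varpi_m:S^{[m]}\to B$ be the relative Hilbert scheme of $m$ points, which is smooth over $B$. It carries the tautological bundles $M^{[m]}$ and $\OO^{[m]}$.

\begin{prop}\label{hodge}
In $H^*(\R B;\Z/2)$,
\[
w_i(\E)=\sum_{m=i}^{2i}\binom{2i+g-1}{2i-m}\,\varpi_{m*}\big(w_m(M^{[m]})^2\,w_i(\OO^{[m]})\big).
\]
\end{prop}

\begin{proof}
We use the involution of the square of the family, in the spirit of Nori \cite{N}. By the K\"unneth formula,
\[
\varpi_!\OO=1-\E^\vee+\Lambda^2\E^\vee,\qquad \varpi_!M^{-1}=-\E^\vee+\Sym^2\E^\vee.
\]
Since $[M^{-2}]=1-[\OO_C]$, the class $\zeta=\varpi_!\big((1-[M^{-1}])^2\big)$ is
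\[
\zeta=1+\E^\vee+2(\Lambda^2\E^\vee-\Sym^2\E^\vee).
\]
It has rank $e=1-g$. The splitting principle gives $w(\Lambda^2\E)=w(\Sym^2\E)$, hence $w(\zeta)=w(\E)$. It remains to prove that
\[
c_i(\zeta)=\sum_{m=i}^{2i}\binom{2i-e}{2i-m}\varpi_{m*}\big(c_m(M^{[m]})^2c_i(\OO^{[m]})\big).
\]
We do this for an arbitrary line bundle $M$ on $S$, with $e$ the rank of the corresponding $\zeta$. The argument of Section \ref{twist} lets us take $M$ as positive as we wish.

In the total space of $\varpi_*M^{\oplus2}$, let $U$ be the set of pairs of sections whose common zero scheme $Z$ is finite. Take $\T=\OO_Z$. By the Koszul resolution, $Z$ is flat over $U$ and $V$ has class $\zeta$.

Let $j\le i+1$. If a zero scheme is infinite or has defect at least $j$, it contains disjoint subschemes, each supported at one point, of lengths $l_\alpha\ge2$ with $\sum(l_\alpha-1)=j$. By Brian\c con \cite{B}, the subschemes of length $l$ supported at a given point of a smooth surface form a family of dimension $l-1$. So our subschemes depend on $\sum(l_\alpha+1)$ parameters. They impose $2\sum l_\alpha$ conditions, and the codimension is at least $j$.

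It follows that $A^i(U)=A^i(B)$ and that Proposition \ref{interpolation} applies. For $Y_m$ we take, as before, the kernel of the surjection $\varpi_m^*\varpi_*M^{\oplus2}\to(M^{[m]})^{\oplus2}$.
\end{proof}

\subsection{The contribution of the boundary}\label{boundary}

Let $D$ be a normal crossings divisor, not necessarily simple, in a smooth variety $B$. Let $\xi_j:D_j\to B$ be the smooth variety which parametrizes a point of $B$ together with a set of $j$ branches of $D$ through it. Let $P_j$ be the bundle of functions on this set.

\begin{prop}\label{nc}
In $A^*(B)$,
\[
c(T_B)=c\big(T_B(-\log D)\big)\sum_{j\ge0}\xi_{j*}\big(c(P_j)^{-1}\big).
\]
\end{prop}

\begin{proof}
We apply MacPherson's graph construction \cite[\S18.1]{F} to the natural map $\sigma$ from $A=T_B(-\log D)$ to $T_B$. Let $\mathrm{Gr}$ be the Grassmann bundle of subspaces of half dimension in $A\oplus T_B$, and let $R$ be its universal quotient. Let $W\subset\mathrm{Gr}\times\PP^1$ be the closure of the family of graphs of $t\sigma$, for $t\in\mathbb A^1$. The fibre $W_0$ is $B$, and $R$ restricts to $T_B$ on it. As $W_0$ and $W_\infty$ are rationally equivalent, $c(T_B)$ is the push-forward of $c(R)\cap[W_\infty]$.

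\'Etale locally, $\sigma$ is diagonal with entries $y_1,\dots,y_s,1,\dots,1$, where the $y_\alpha$ are coordinates defining the branches. The graph is a sum of lines, and the first $s$ of them have homogeneous coordinates $[a_\alpha:b_\alpha]$ satisfying
\[
\mu\,b_\alpha=y_\alpha a_\alpha,\qquad \mu=1/t.
\]
These equations define a complete intersection which is flat over the $\mu$-line, so they define $W$ near $t=\infty$. Hence $W_\infty$ is reduced and has one component for each set $J$ of branches. This component is given by $y_\alpha=0$ for $\alpha\in J$ and $a_\alpha=0$ for $\alpha\notin J$.

Globally, the components with $|J|=j$ are parametrized birationally by the bundle over $D_j$ whose fibre is $\prod_{\alpha\in J}\PP(\OO\oplus N_\alpha)$, where $N_\alpha$ is the normal line to the branch. To describe the parametrization, note that the canonical sections $y_\alpha\partial_\alpha$ span a subbundle $P_j\subset\xi_j^*A$. A system of lines $\ell_\alpha\subset\OO\oplus N_\alpha$ is sent to the inverse image of $\bigoplus\ell_\alpha$ under the surjection
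\[
P_j\oplus\xi_j^*T_B\longrightarrow\bigoplus_{\alpha\in J}(\OO\oplus N_\alpha).
\]
On this bundle, therefore, $R=A-P_j+R'$ in $K$-theory, with $R'=\bigoplus(\OO\oplus N_\alpha)/\ell_\alpha$. The rank $j$ of $R'$ equals the dimension of the fibres, and $c_j(R')$ has degree one on them. So $c(R')$ pushes forward to $[D_j]$, and these components contribute $c(A)\,\xi_{j*}(c(P_j)^{-1})$.
\end{proof}

\subsection{Conclusion}\label{conclusion}

\subsubsection{Proof of Theorem \ref{main}}

We work on the variety $B$ of Section \ref{reduction}. By the deformation theory of nodal curves (see \cite[\S2]{HM}), the tangent complex of $\mathfrak M$ has class $-\pi_!R\mathcal Hom(\Omega_\pi(\z),\OO)$, and its logarithmic tangent complex has class $-\pi_!\omega^{-1}(-\z)$. Since $B\to\mathfrak M$ is smooth, their difference pulls back to $T_B-T_B(-\log D)$. Proposition \ref{nc} gives
\begin{equation}\label{log}
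w(T)=\Delta\cdot w\big(\pi_!f^*T_X-\pi_!\omega^{-1}(-\z)\big).
\end{equation}
By Serre duality, $\pi_!\omega=\E-1$ and $\pi_!\OO=1-\E^\vee$. A real vector bundle is isomorphic to its dual, so on the real locus
\begin{equation}\label{serre}
\pi_!\OO+\pi_!\omega=0.
\end{equation}
The virtual bundle in \eqref{log} is thus $\pi_!f^*T_X-\pi_!F$ if $n$ is odd. If $n$ is even, it is the same class plus $\E-1$. Finally, Theorem \ref{rr} gives $w(\pi_!f^*T_X-\pi_!F)=I(f^*T_X,F)$.\qed

\begin{rema}
When $X$ is a point, the same argument gives the total class of the real Deligne--Mumford space: it is $\Delta\cdot I(\OO,\omega^{-1}(-\z))\cdot w(\E)$.
\end{rema}

\subsubsection{Proof of Theorem \ref{sharp}}

On $\R\M^\circ$ we have $\Delta=1$. The spaces $Q_m$ and $S^{[m]}$ are smooth over the base, and they map to the symmetric powers of $C$ of degrees $m$ and $2m$ respectively. The upper bounds therefore follow from Theorem \ref{main} and Proposition \ref{hodge}.

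\paragraph{A test.}
Let $i$ be a power of two and let $G$ be the elementary abelian group of order $2i$. Let $C\to C'$ be an \'etale $G$-covering of smooth geometrically connected real curves, with the action defined over $\R$. Let $f':C'\to X$ be a nonconstant real map. The composite $f:C\to X$ is $G$-invariant, so it defines a map $BG\to\R\M^\circ$.

The direct image of $\OO_C$ is a sum of line bundles of degree zero, one for each character of $G$. By Riemann--Roch, $T$ restricts on $BG$ to $e'$ times the regular representation, where
\[
e'=\deg f'^*T_X+(n-3)\big(1-g(C')\big).
\]
The ring $H^*(BG;\Z/2)$ is a polynomial ring. The total class of the regular representation is the product of the $1+\chi$ over all $\chi\in H^1(BG;\Z/2)$. By Dickson's classical computation, this product is $1+\vartheta$ plus terms of higher degree, where $\vartheta$ is nonzero of degree $i$. So on $BG$ we have $w_i(T)=\vartheta\ne0$ if $e'$ is odd, and $w_{4i}(T)=\vartheta^4\ne0$ if $e'\equiv4\pmod 8$.

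Suppose now that $C$ has no $G$-invariant real effective divisor of degree between $1$ and $m$. An $m$-point integral restricts on $BG$ to an equivariant integral over a compact $G$-manifold without fixed points. By the localization theorem \cite[\S4]{Q}, the equivariant cohomology of such a manifold is a torsion module over $H^*(BG;\Z/2)$. Integration is linear over this integral domain, so it vanishes. Hence every polynomial in $m$-point integrals restricts to a constant.

Invariant real divisors are pulled back from $C'$, so their degrees are multiples of $2i$. If $C'$ has no real point, they are multiples of $4i$. We may thus take $m=2i-1$ in general, and $m=4i-1$ in the latter case.

\paragraph{Choice of the curves.}
Take an even integer $h$ with $2^h\ge2i$, and a sign $\epsilon=\pm1$. Consider the smooth projective model of
\[
y_\alpha^2=\epsilon(x^2+\alpha),\qquad 1\le\alpha\le h+1.
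\]
It is geometrically connected. Its inertia groups over the $x$-line are generated by single sign changes, so the group of even sign changes acts freely. The quotient is the curve $C'$ of genus $h$ given by $y^2=\epsilon\prod(x^2+\alpha)$. Dividing by a subgroup of index $2i$ instead gives a $G$-covering $C\to C'$.

For $\epsilon=1$, the curve $C'$ has a real point, hence a real map to $\PP^1$ of some odd degree $d'$. Compose it with the inclusion of a real line in $X$. We get $e'=3d'$ for the quadric and $e'=4d'$ for $\PP^3$, which proves the first and third assertions. For $\epsilon=-1$, the curve $C'$ has no real point. The map $x$ onto a real line of $\PP^2$ has $e'=5+h$, which is odd. This proves the second assertion.\qed

\subsubsection{Return to projective space}

Let $X=\PP^n$ with $n$ odd, and put $L=f^*\OO(1)$. The Euler sequence, together with \eqref{serre} and Theorem \ref{rr}, rewrites Theorem \ref{main} in terms of line bundles alone:
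\begin{equation}\label{proj}
w(T)=\Delta\cdot I\big(\omega,\omega^{-1}(-\z)\big)\cdot\big(I(L,\OO)\,I(L,\omega)\big)^{(n+1)/2}.
\end{equation}
We evaluate its part of degree one, when $2g-2+k>0$ and all the marked points are real. By \eqref{serre}, $I_1(L,\OO)=I_1(L,\omega)$, so the last factor does not contribute.

Let $E,F$ be line bundles, and put $b=c_1(E)$ and $a=b-c_1(F)$. The term $m=1$ of Theorem \ref{rr} is $(2-e)\pi_*(ab)$. To compute the term $m=2$, pull back to the blow-up of the diagonal in $C\times_BC$, which has degree two over $Q_2$. If $\gamma$ is its exceptional divisor, twice this term is the push-forward of $a_1(a_2-\gamma)(b_1+b_2-\gamma)$. That push-forward is $2e\,\pi_*(ab)-\pi_*(a^2+2ab+a\omega)$. So twice the sum of the two terms is $\pi_*\big(a(2b-a-\omega)\big)$.

For $b=\omega$ and $a=2\omega+\z$, this equals $-2(\kappa+\sum\psi_j)$, where $\kappa=\pi_*\omega^2$ and $\psi_j$ is the cotangent class at the $j$-th point. These are divisor classes on $\mathfrak M$. The Picard group of $\mathfrak M$ has no torsion: over $\mathbb C$, it is the sum of the Picard group of the proper simply connected stack $\overline{\M}_{g,k}$ and of the free group on the unstable boundary divisors. We may therefore divide by two. For the same reason, Mumford's relation $\kappa+[D]=12c_1(\E)$ holds integrally. We obtain
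\[
w_1(T)=[\R D]+\kappa+\sum_j\psi_j=\sum_j\psi_j.
\]

Suppose finally that $g=0$, $n=3$ and $k=2d$. For two marked points $z_j,z_l$, twist $\OO(z_j-z_l)$ by the component containing $z_j$ over each boundary divisor which separates them. The result is pulled back from the base. Restricting it to $z_j$ and to $z_l$ shows that $\psi_j+\psi_l$ is the sum of the separating divisors. Now group the $2d$ marked points in pairs. The coefficient of a boundary divisor in $w_1(T)$ is the number of pairs that it separates. This has the parity of the number of marked points on either component, which on $\mathcal K_\ell$ is the parity of $\ell$. So \eqref{puignau} is the part of degree one of \eqref{proj}.

\end{document}
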